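\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\BMOA}{\mathrm{BMOA}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Universal test functions for composition operators]{Universal Test Functions for Composition Operators on BMOA and $H^\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 47B33; Secondary: 47D06, 30H05, 30H30, 30H35}
\keywords{Composition semigroups, BMOA, $H^\infty$, weak operator topology.}

\begin{abstract}
Anderson, Jovovic and Smith proved that if $H^\infty\subseteq X\subseteq\B$, then the space of strong continuity $[\phi_t,X]$ of a nontrivial semigroup is a proper subspace of $X$. We show that the test function can be chosen once and for all, and that no semigroup is needed. For each $\eps>0$ there are $f\in H^\infty$ and $\Lambda\in\B^*$ such that $\Lambda(f)=1$ and $|\Lambda(f\circ\phi)|\le\eps$ for every analytic self-map $\phi$ of the disk other than the identity. The value $\eps=0$ is attained in BMOA but not in $H^\infty$. We also prove that all the spaces $[\phi_t,X]$ together span a proper, uncomplemented closed subspace of $X$, find the best constant in the associated Bloch estimate, and give a version with arbitrary weights.
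\end{abstract}
\maketitle

\section{Introduction}

Write $H(\D)$ for the space of analytic functions on the unit disk $\D$. A \emph{self-map} is an analytic function $\phi:\D\to\D$, and it induces the composition operator $C_\phi f=f\circ\phi$. A \emph{semigroup} is a family $\{\phi_t\}_{t\ge0}$ of self-maps, jointly continuous in $t$ and $z$, with $\phi_0=\id$ and $\phi_{s+t}=\phi_s\circ\phi_t$. It is \emph{nontrivial} if some $\phi_t\ne\id$, in which case $\phi_t\neq\id$ for all small $t>0$.

Throughout, $X$ is a Banach space with continuous inclusions $H^\infty\subseteq X\subseteq\B$, where $\B$ is the Bloch space. Let $[\phi_t,X]$ be the closure in $X$ of the set of $f\in X$ for which
$$\lim_{t\to0^+}\|f\circ\phi_t-f\|_X=0.$$
If the operators $C_{\phi_t}$, $0\le t\le1$, are uniformly bounded on $X$, as they are on $H^\infty$, BMOA and $\B$, then this set is already closed and is the usual maximal subspace of strong continuity.

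The subject goes back to Berkson and Porta \cite{BP}. The results closest to ours are the following.
\begin{enumerate}
\item[(i)] For each nontrivial semigroup, Anderson, Jovovic and Smith \cite[Theorems 1.1 and 3.1]{AJS} found $f\in H^\infty$ with $\liminf_{t\to0^+}\|f\circ\phi_t-f\|_\B\ge1$. Hence $[\phi_t,X]\subsetneqq X$. This was known earlier for $H^\infty$ and $\B$; see \cite{Bla}.
\item[(ii)] Gallardo-Guti\'errez, Siskakis and Yakubovich \cite[Theorem 4.1]{GSY} showed that strong continuity on $X$ also fails for the weighted composition semigroups over a nontrivial $\{\phi_t\}$. Versions of (i) for other spaces appear in \cite{GMS} and \cite{CM}.
\item[(iii)] Every $[\phi_t,X]$ contains the disk algebra $A$ \cite[Corollary 1.3]{AJS}. The semigroups with $[\phi_t,\BMOA]=\mathrm{VMOA}$ were determined by Chalmoukis and Daskalogiannis \cite{CD}; see \cite{CM} for extensions.
\end{enumerate}

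The test functions in \cite{AJS} and \cite{GSY} depend on the semigroup and are found by means of its Koenigs model. Our main result provides one copy of $\ell^\infty$ in $H^\infty$ that serves for all semigroups, and indeed for all self-maps, univalent or not.

\begin{thm}\label{main}
For every $\eps>0$ there are bounded linear operators $T:\ell^\infty\to H^\infty$ and $Q:\B\to\ell^\infty$ such that
\begin{enumerate}
\item[(a)] $QT$ is the identity on $\ell^\infty$;
\item[(b)] $\|QC_\phi T\|\le\eps$ for every self-map $\phi\ne\id$;
\item[(c)] $Q$ vanishes on $[\phi_t,\B]$ for every nontrivial semigroup.
\end{enumerate}
\end{thm}

Taking $\eps=1/2$, we obtain an absolute constant $c>0$ with
$$\|f\circ\phi-f\|_\B\ge c\|f\|_\infty,\qquad f\in T(\ell^\infty),\quad\phi\ne\id.$$
Taking a single coordinate gives the function and the functional of the abstract. Thus the identity is isolated among the composition operators on $X$ in the \emph{weak operator topology}. Isolation in operator norm is a classical topic \cite{Ber,MOZ}, but it is a weaker property: on $H^2$ the identity is isolated in norm and is nevertheless the strong limit of the dilations. For semigroups we obtain the following strengthening of (i).

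\begin{cor}\label{span}
Let $Y_X$ be the closed linear span in $X$ of the spaces $[\phi_t,X]$, taken over all nontrivial semigroups. Then $Y_X\subsetneqq X$. Moreover, if $Y$ is a closed subspace of $X$ with $A\subseteq Y\subseteq Y_X$, for instance any one of these spaces $[\phi_t,X]$, then $X/Y$ contains a complemented copy of $\ell^\infty/c_0$, and $Y$ is not complemented in $X$.
\end{cor}

With test functions from BMOA, the separation becomes exact.

\begin{thm}\label{bmoa}
There are bounded linear operators $T:\ell^\infty\to\BMOA$ and $Q:\B\to\ell^\infty$ that satisfy \textup{(a)--(c)} with $\eps=0$, and for which $\|Q\|=1$ and $\|Ta\|_\B=\|a\|_\infty$ for all $a\in\ell^\infty$.
\end{thm}

The next theorem shows that these results are optimal. Let $\beta$ denote the Bloch seminorm, and for nonconstant $f\in\B$ put
$$\kappa(f)=\inf_{\phi\ne\id}\frac{\beta(f\circ\phi-f)}{\beta(f)}.$$
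Constant self-maps show that $\kappa(f)\le1$.

\begin{thm}\label{sharp}
Theorem \ref{main} is false for $\eps=0$. There is $f\in\BMOA$ with $\kappa(f)=1$. The supremum of $\kappa$ over $H^\infty$ is also $1$, but it is not attained.
\end{thm}

Finally, we remove both the semigroup and the cocycle from (ii).

\begin{thm}\label{weights}
Let $B$ be the Blaschke product with zeros $z_n=(1-n^{-5/4})e^{in^{-1/4}}$, $n\ge2$. There is $c>0$ such that, for every $w\in H(\D)$ and every self-map $\phi\ne\id$,
$$\max_{f\in\{1,\,z,\,B^2\}}\|w\cdot(f\circ\phi)-f\|_\B\ge c.$$
\end{thm}

Section \ref{background} collects the tools we need. In Section \ref{bmoasec} we construct a function $h\in\BMOA$ that grows at unit speed along many long hyperbolic segments, while $h\circ\phi$ is comparatively small on most of them. This gives Theorems \ref{bmoa} and \ref{sharp}. In Section \ref{mainsec} we compose $h$ with a random function that oscillates on many scales, and obtain Theorem \ref{main} and Corollary \ref{span}. Theorem \ref{weights} is proved in Section \ref{weightsec}.

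\medskip
\emph{Notation for constants.} We write $x\lesssim y$ if $x\le Cy$ for a constant $C$, and $x\approx y$ if $x\lesssim y\lesssim x$. In Section \ref{mainsec} all implied constants are absolute.

\section{Background}\label{background}

For $f\in H(\D)$ put
$$f^\#(z)=(1-|z|^2)|f'(z)|,\qquad\beta(f)=\sup_\D f^\#,\qquad\|f\|_\B=|f(0)|+\beta(f).$$
The Bloch space consists of the $f$ with $\|f\|_\B<\infty$. About BMOA we use only that it lies between $H^\infty$ and $\B$ and that $\|f\|_{\BMOA}\lesssim|f(0)|+\|\im f\|_\infty$. For this, and for standard facts on $H^p$ spaces and interpolating sequences, see \cite{Gar}.

Let $d$ be the hyperbolic distance with length element $|dz|/(1-|z|^2)$, so that
\begin{equation}\label{cosh}
\cosh^2d(z,z')=\frac{|1-\bar zz'|^2}{(1-|z|^2)(1-|z'|^2)}.
\end{equation}
Then $\beta(f)$ is the Lipschitz constant of $f$ with respect to $d$. By the Schwarz--Pick lemma a self-map $\phi$ does not increase $d$. In particular $\beta(f\circ\phi)\le\beta(f)$, and $1-|\phi(z)|\ge c_\phi(1-|z|)$ for some $c_\phi>0$. The same lemma for the half-plane gives
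\begin{equation}\label{harnack}
|P(z')|\le e^{2d(z,z')}|P(z)|\qquad\text{if }P\in H(\D),\ \re P\ge0.
\end{equation}

By \cite{BP}, the generator $G=\partial_t\phi_t|_{t=0}$ of a nontrivial semigroup has the form
\begin{equation}\label{BP}
G(z)=(\bar bz-1)(z-b)P(z),\qquad|b|\le1,\quad P\in H(\D),\quad\re P\ge0,\quad P\not\equiv0.
\end{equation}
We need the following special case of a theorem of Blasco et al.

\begin{thm}[{\cite[Theorem 1]{Bla}}]\label{gen}
If $\{\phi_t\}$ has generator $G$, then $[\phi_t,\B]$ is the closure in $\B$ of $\{F\in\B:GF'\in\B\}$.
\end{thm}

It is classical that $\phi-\id$ is a generator for each self-map $\phi$; see \cite{Sho}. We include the short argument in the proof of the next lemma.

\begin{lem}\label{small}
Suppose that $G$ has the form \eqref{BP}, or that $G=\phi-\id$ for a self-map $\phi\ne\id$. There are $r_0<1$ and $C$, depending on $G$, such that for all $\delta>0$ the set
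$$\{\xi\in\partial\D:|G(r\xi)|\le\delta\text{ for some }r\in[r_0,1)\}$$
has length at most $C\delta^{1/4}$.
\end{lem}

\begin{proof}
Let $G=\phi-\id$. For $r<1$ the map $r\phi(rz)$ has a fixed point $b_r\in\D$, by Rouch\'e's theorem. The function
$$\frac{r\phi(rz)-z}{(\bar b_rz-1)(z-b_r)}$$
is analytic on $\overline\D$ and equals $(1-r\bar z\phi(rz))/|z-b_r|^2$ on $\partial\D$. So its real part is positive. Letting $r\to1$ along a sequence for which $b_r$ converges, we see that $G$ has the form \eqref{BP}.

Now assume \eqref{BP}, and choose $r_0$ so that $|(\bar br\xi-1)(r\xi-b)|\gtrsim|\xi-b|^2$ for $r\ge r_0$ and $|\xi|=1$. If $\xi$ belongs to the set in question, then either $|\xi-b|\le\delta^{1/4}$ or $\sup_r|1/P(r\xi)|\gtrsim\delta^{-1/2}$. Since $\re(1/P)\ge0$, we have $1/P\in H^{1/2}$, so this radial maximal function is in $L^{1/2}$. Chebyshev's inequality finishes the proof.
\end{proof}

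The operators $T$ and $Q$ will be produced as follows.

\begin{lem}\label{limit}
Let $\eps\ge0$, let $V$ be a bounded operator from $\ell^\infty$ to $X$, and let $(\Lambda_n)$ be a bounded sequence in $\B^*$. Suppose that, for all $a\in\ell^\infty$,
\begin{enumerate}
\item[(1)] $\Lambda_n(Va)-a_n\to0$;
\item[(2)] $\limsup_n|\Lambda_n(C_\phi Va)|\le\eps\|a\|_\infty$ for every self-map $\phi\ne\id$;
\item[(3)] $\Lambda_n(F)\to0$ whenever $F\in[\phi_t,\B]$ for some nontrivial semigroup.
\end{enumerate}
Then there are $T:\ell^\infty\to X$ and $Q:\B\to\ell^\infty$ satisfying \textup{(a)--(c)}, where $T$ is the composition of $V$ with an isometry of $\ell^\infty$ into itself, and $\|Q\|\le\sup_n\|\Lambda_n\|$.
\end{lem}

\begin{proof}
Partition $\mathbb N$ into infinite sets $N_1,N_2,\dots$ and fix a free ultrafilter $\mathcal U_k$ on each $N_k$. Put $Ta=V\tilde a$, where $\tilde a_n=a_k$ for $n\in N_k$, and put $(QF)_k=\lim_{\mathcal U_k}\Lambda_n(F)$.
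\end{proof}

\section{Proofs of Theorems \ref{bmoa} and \ref{sharp}}\label{bmoasec}

For $n\ge1$, cut the arc $J_n=\{e^{i\theta}:2^{-n}\le\theta<2^{1-n}\}$ into arcs of length $2^{-8n}$. List all the resulting arcs as $I_1,I_2,\dots$, first those in $J_1$, then those in $J_2$, and so on. Put $\ell_j=j!$. Cut each $I_j$ into equal arcs, called \emph{cells}, whose length $\sigma_j$ satisfies
\begin{equation}\label{sigma}
e^{2\ell_j}\sigma_j\le|I_j|,\qquad\sigma_{j+1}\le\sigma_j^2.
\end{equation}
The letters $\zeta,\zeta'$ always denote midpoints of cells. For $\zeta\in I_j$ we write
$$\sigma_\zeta=\sigma_j,\qquad\ell_\zeta=\ell_j,\qquad\eta_\zeta=\sigma_j^3,\qquad\eta'_\zeta=e^{-2\ell_j}\sigma_j^3,$$
and we drop the subscript when $\zeta$ is fixed. Note that $\sum_\zeta\sigma_\zeta=1$, $\sigma\le2^{-8}e^{-2\ell}$ and $\eta'\ge\sigma^4$. The average over $J_n$ of a family of numbers $x_\zeta$ is
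$$\Av_nx_\zeta=2^n\sum_{\zeta\in J_n}\sigma_\zeta x_\zeta.$$

Fix $\zeta$. In terms of the coordinate $w=(\zeta-z)/(\zeta+z)$, which ranges over the right half-plane, define $p_\zeta\in A$ by
$$p_\zeta(z)=\frac12\log\frac{w+\eta}{w+\eta'}=\frac12\int_{\eta'}^\eta\frac{dx}{w+x}.$$
These formulas give
\begin{equation}\label{p}
|p_\zeta|\le\ell,\qquad|\im p_\zeta|\le\frac\pi4,\qquad|p_\zeta(z)|\le\frac\eta{|z-\zeta|},\qquad|p_\zeta'(z)|\le\frac\eta{|z-\zeta|^2},
\end{equation}
and
\begin{equation}\label{psharp}
p_\zeta^\#(z)=\frac{(\eta-\eta')\re w}{|w+\eta|\,|w+\eta'|}\le\frac{\eta-\eta'}{(\sqrt\eta+\sqrt{\eta'})^2}\le1-e^{-\ell}.
\end{equation}

For $0\le t\le\ell$ let $\gamma_\zeta(t)$ be the point with $w=\eta e^{-2t}$. Then $\gamma_\zeta$ is a segment of the radius to $\zeta$, parametrized by hyperbolic arc length, and $\eta'\le1-|z|\le2\eta$ on it. If $z\in\gamma_\zeta$, if $\xi$ is in the cell of $\zeta$, and if $z'=(1-\sigma)\xi$, then
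\begin{equation}\label{zz}
|z-z'|\le|1-\bar zz'|\le2\sigma,\qquad\cosh^2d(z,z')\le\frac{4\sigma}{1-|z|}.
\end{equation}

For $a\in\ell^\infty$ define
$$Ua=\sum_{n=1}^\infty a_n\sum_{\zeta\in J_n}p_\zeta,\qquad\text{and put}\quad h=U(1,1,\dots).$$

\begin{lem}\label{U}
The operator $U$ maps $\ell^\infty$ boundedly into $\BMOA$, and $\beta(Ua)\le\|a\|_\infty$. The function $h$ is continuous on $\overline\D\setminus\{1\}$, and $|\im h|\le1$. For $\zeta\in J_n$,
\begin{equation}\label{growth}
|Ua(\gamma_\zeta(t))-a_nt|\le\|a\|_\infty,\qquad0\le t\le\ell_\zeta.
\end{equation}
\end{lem}

\begin{proof}
The disks $D_\zeta=\{|z-\zeta|<\sigma_\zeta/4\}$ are pairwise disjoint and accumulate only at $1$. Off $D_\zeta$, \eqref{p} gives $|p_\zeta|\le4\sigma_\zeta^2$, $p_\zeta^\#\le8\sigma_\zeta^2$ and $|p_\zeta'|\le16\sigma_\zeta$. Hence the series converges locally uniformly on $\overline\D\setminus\{1\}$, and
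\begin{equation}\label{tails}
\sum_{\zeta:\,z\notin D_\zeta}|p_\zeta(z)|\le\frac1{64},\qquad
\sum_{\zeta:\,z\notin D_\zeta}p_\zeta^\#(z)\le\min\Big\{\frac1{32},\,16(1-|z|^2)\Big\}.
\end{equation}
On $D_\zeta$ we have $16(1-|z|^2)\le8\sigma\le e^{-\ell}$. With \eqref{psharp} this shows that $\sum p_\zeta^\#\le1$ on $\D$, so $\beta(Ua)\le\|a\|_\infty$. Also $\sum|\im p_\zeta|\le\pi/4+1/64<1$. This gives the bound for $\im h$ and the BMOA estimate for real $a$, and hence for all $a$. Finally,
$$p_\zeta(\gamma_\zeta(t))-t=\frac12\log\frac{1+e^{-2t}}{1+e^{-2(\ell-t)}}$$
has modulus at most $\frac12\log2$, and \eqref{growth} follows from \eqref{tails}.
\end{proof}

Given a self-map $\phi$, call $\zeta\in I_j$ \emph{good} if
$$\sum_{\zeta'}|p_{\zeta'}(\phi(z))|\le\frac{2\ell_j}{j}\qquad\text{for all }z\in\gamma_\zeta,$$
and \emph{bad} otherwise. The next lemma is the key to all the results on general self-maps in this section and the next.

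\begin{lem}\label{good}
If $\phi\ne\id$, then $\Av_n\mathbf 1_{\{\zeta\text{ is bad}\}}\to0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $n$ be large and let $\zeta\in I_j\subset J_n$ be bad. By \eqref{tails} there are $z\in\gamma_\zeta$ and a midpoint $\zeta'$, say in $I_k$, with $|p_{\zeta'}(\phi(z))|>(j-1)!\ge1$. By \eqref{p}, this forces $k\ge j$ and $|\phi(z)-\zeta'|<\sigma_k^3$. If $k>j$, then
$$c_\phi\sigma_j^4\le1-|\phi(z)|<\sigma_j^6,$$
which is impossible for large $n$. So $k=j$, and therefore $1-|\phi(z)|\le e^{2\ell_j}(1-|z|)$.

Let $\xi$ be any point in the cell of $\zeta$. Put $z'=(1-\sigma_j)\xi$ and $\Delta=|1-\overline{\phi(z)}\phi(z')|$. Since $1-|\phi(z')|^2\le2\Delta$, the Schwarz--Pick lemma together with \eqref{cosh}, \eqref{zz} and \eqref{sigma} gives, as in the proof of Julia's lemma,
$$|\phi(z')-\phi(z)|\le\Delta\le16\sigma_j\,\frac{1-|\phi(z)|}{1-|z|}\le16|I_j|.$$
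Each of $|\phi(z)-\zeta'|$, $|\zeta'-\xi|$ and $|\xi-z'|$ is at most $|I_j|=2^{-8n}$. Hence $|\phi(z')-z'|\le19\cdot2^{-8n}$. By Lemma \ref{small}, the cells in $J_n$ with bad midpoints have total length $O(4^{-n})$.
\end{proof}

\begin{lem}\label{flat}
If $\{\phi_t\}$ is nontrivial and $F\in[\phi_t,\B]$, then $\Av_n\max_{\gamma_\zeta}F^\#\to0$.
\end{lem}

\begin{proof}
By Theorem \ref{gen} we may assume that $GF'\in\B$, where $G$ is as in \eqref{BP}. Fix $\rho>0$. Constants in this proof may depend on $F$, $G$ and $\rho$. Suppose that $\zeta\in J_n$ and that $F^\#(z)>\rho$ for some $z\in\gamma_\zeta$. The logarithmic growth bound for the Bloch function $GF'$ and the inequality $1-|z|\ge\sigma^4$ give
$$|G(z)|\lesssim(1-|z|)\log(1/\sigma).$$

If $|z-b|<\sigma$, then the cell of $\zeta$ lies within $2^{1-8n}$ of $b$. Otherwise, for every $z'$ as in \eqref{zz} we have $|z'-b|\le3|z-b|$ and $|1-\bar bz'|\le3|1-\bar bz|$. Then \eqref{harnack} and \eqref{zz} yield
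$$|G(z')|\lesssim\frac{\sigma|G(z)|}{1-|z|}\lesssim\sigma\log(1/\sigma)\lesssim2^{-6n}.$$
By Lemma \ref{small}, the cells of all such $\zeta$ have total length $O(2^{-3n/2})$. Thus $\limsup_n\Av_n\max_{\gamma_\zeta}F^\#\le\rho$, and $\rho$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bmoa}]
Put $Va=Ua-(Ua)(0)$ and
$$\Lambda_n(F)=\Av_n\frac{F(\gamma_\zeta(\ell_\zeta))-F(\gamma_\zeta(0))}{\ell_\zeta}.$$
Each quotient has modulus at most $\max_{\gamma_\zeta}F^\#$. So $|\Lambda_n(F)|\le\beta(F)$, and condition (3) of Lemma \ref{limit} follows from Lemma \ref{flat}. Condition (1) follows from \eqref{growth}. For $F=C_\phi Va$, the quotient has modulus at most $4\|a\|_\infty/j$ if $\zeta\in I_j$ is good, and at most $\|a\|_\infty$ in any case. So Lemma \ref{good} gives (2) with $\eps=0$. The resulting operators satisfy
\begin{equation}\label{iso}
\|QF\|_\infty\le\beta(F),\qquad\|a\|_\infty=\|QTa\|_\infty\le\beta(Ta)=\|Ta\|_\B\le\|a\|_\infty,
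\end{equation}
which proves the assertions about norms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $T,Q$ be the operators just constructed, and let $f=Ta\ne0$. For $\phi\ne\id$ we have $Q(f-f\circ\phi)=a$, so $\kappa(f)=1$ by \eqref{iso}.

Next let $f\in H^\infty$ be nonconstant, and let $\psi$ be a branch of $f^{-1}$ on some disk with center $w_0$. For small $\lambda\ge0$, the function $\psi_\lambda=\psi(w_0+\lambda f)$ is a self-map with $f\circ\psi_\lambda=w_0+\lambda f$. In particular $\psi_\lambda\ne\id$. Hence $\kappa(f)\le1-\lambda$, so $\kappa(f)<1$. Moreover $\lambda f=f\circ\psi_\lambda-f\circ\psi_0$, so a linear map that annihilates $f\circ\phi$ for all $\phi\ne\id$ annihilates $f$. The latter is also true for constant $f$. Thus Theorem \ref{main} fails for $\eps=0$.

It remains to show that $\kappa(f)\to1$ as $\tau\to0^+$, where $f=e^{i\tau h}$. By Lemma \ref{U}, $f\in H^\infty$ and $\beta(f)\le\tau e^\tau$. Fix $\tau\in(0,1)$ and $\phi\ne\id$, and choose a good $\zeta\in I_j$ with $j$ large in terms of $\tau$. The function $v=\re h\circ\phi\circ\gamma_\zeta$ is $1$-Lipschitz and $|v|\le2\ell/j$. For $F=f\circ\phi-f$ we have, with an absolute implied constant,
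$$F(\gamma_\zeta(t))=e^{i\tau v(t)}-e^{i\tau t}+O(\tau).$$
Between $t=0$ and $t=\ell/2$ the function $v(t)-t$ drops by at least $\ell/4$. So there is $t_0\le\ell/2$ with $e^{i\tau(v(t_0)-t_0)}=i$. Put $t_1=t_0+\tau^{-1/2}\le\ell$ and $x=\tau(v(t_1)-v(t_0))$. Then $x$ is real, $|x|\le\sqrt\tau$, and
\begin{align*}
e^{-i\tau t_0}\big(F(\gamma_\zeta(t_1))-F(\gamma_\zeta(t_0))\big)&=i(e^{ix}-1)-(e^{i\sqrt\tau}-1)+O(\tau)\\
&=-x-i\sqrt\tau+O(\tau).
\end{align*}
Therefore $\beta(F)\ge\tau-O(\tau^{3/2})$, and $\kappa(f)\ge1-O(\sqrt\tau)$.
\end{proof}

\section{Proof of Theorem \ref{main} and Corollary \ref{span}}\label{mainsec}

Along a good segment, $h$ sweeps out an interval of length about $\ell$, while $h\circ\phi$ stays within $o(\ell)$ of the origin. We now build a bounded function $\Psi$ on the line that detects this difference: $\Psi(t)$ cannot be imitated on $[0,\ell]$ by $\Psi(v(t))$ when $v$ is $1$-Lipschitz and small compared with $\ell$. We begin with a single scale and piecewise affine $v$.

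\begin{lem}\label{signs}
For every sufficiently large integer $q$ there are signs $\chi_n=\pm1$, $n\in\Z$, such that the function $s(t)=\chi_{\lfloor t\rfloor}\sin2\pi t$ has the following property. If $N$ is a sufficiently large integer, $L=qN$, and $v:[0,L]\to[-N,N]$ is $1$-Lipschitz and affine on each interval $K_\nu=[(\nu-1)q,\nu q]$, then
$$\sum_{\nu=1}^N\Big|\int_{K_\nu}s(v(t))s(t)\,dt\Big|\le2q^{-1/3}L.$$
\end{lem}

\begin{proof}
Choose the signs independently and uniformly at random. For every choice, $|s|\le1$ and $s$ is $2\pi$-Lipschitz. Rounding the values $v(\nu q)$ to the nearest points of $q^{-1}\Z$ changes the sum by at most $\pi N$, and leaves at most $(2L+1)(2q^2+3)^N$ functions $v$, all with values in $[-N,N]$. Removing $[0,N]$ from the domain of integration changes the sum by at most $N$.

Fix a rounded $v$ and signs $\theta_1,\dots,\theta_N$. Then
$$\sum_{\nu=1}^N\theta_\nu\int_{K_\nu\cap[N,L]}s(v(t))s(t)\,dt=\sum_{n=N}^{L-1}c_n\chi_n,$$
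where $|c_n|\le1$ and the $c_n$ depend only on the $\chi_k$ with $k<N$. Condition on those signs. By Hoeffding's inequality the last sum exceeds $q^{-1/3}L$ with probability at most $\exp(-q^{1/3}N/2)$. So the probability that this happens for some rounded $v$ and some $(\theta_\nu)$ is at most
$$(2qN+1)(4q^2+6)^N\exp(-q^{1/3}N/2).$$
For large $q$ this is summable in $N$, and $(\pi+1)N\le q^{-1/3}L$. Now apply the Borel--Cantelli lemma.
\end{proof}

Fix such $q$ and $s$. Put $m=q^4$ and $s_k(t)=s(q^{-2k}t)$, and define
$$\Psi=\sum_{k=1}^mq^ks_k,\qquad W=\frac2m\sum_{k=1}^mq^{-k}s_k.$$
Then $\Psi$ is bounded, its Lipschitz constant satisfies $\Lip\Psi\lesssim1/q$, and $|W|\le1$. Let $\ell$ be a multiple of $q^{2m+1}$, and write $\langle u\rangle=\ell^{-1}\int_0^\ell u\,dt$. Since $s_k$ has mean zero between consecutive points of $q^{2k}\Z$, every Lipschitz function $u$ on $[0,\ell]$ satisfies
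\begin{equation}\label{cancel}
\begin{split}
|\langle us_k\rangle|&\le\min\{\|u\|_\infty,\ q^{2k}\Lip u\},\\
|\langle uW\rangle|&\le\min\{\|u\|_\infty,\ 2q^m\Lip u\}.
\end{split}
\end{equation}

The proof of the next lemma uses, in a simple martingale form, the known principle that a Lipschitz function is nearly affine at most scales; compare Dorronsoro \cite{Dor}.

\begin{lem}\label{scales}
We have $|\langle\Psi W\rangle-1|\lesssim1/q$. Moreover, suppose that $\ell$ is sufficiently large, that $v:[0,\ell]\to[-\ell/q,\ell/q]$ is $1$-Lipschitz, and that $g:[0,\ell]\to\mathbb C$ satisfies $|g|\le2$ and $\Lip g\le q^{-2m-2}$. Then
$$|\langle g\,(\Psi\circ v)\,W\rangle|\lesssim q^{-1/3}.$$
\end{lem}

\begin{proof}
Expand
$$\langle g\,(\Psi\circ v)\,W\rangle=\frac2m\sum_{k,l=1}^mq^{l-k}\langle g\,(s_l\circ v)\,s_k\rangle.$$
Since $\Lip(g\,(s_l\circ v))\lesssim q^{-2l}$, \eqref{cancel} shows that each term of the double sum is $O(q^{-|k-l|})$. So the terms with $k\ne l$ contribute $O(1/q)$ in all. This estimate does not use the range of $v$, and thus applies also to $g=1$ and $v(t)=t$. As $\langle s_k^2\rangle=1/2$, the first assertion follows.

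We turn to the terms with $k=l$. For $0\le k\le m$ let $v_k$ be the piecewise affine interpolant of $v$ at the points of $q^{2k+1}\Z$. The functions $\Delta_k=v_{k-1}'-v_k'$ are orthogonal, being differences of nested conditional expectations of $v'$. Hence $\sum_k\langle\Delta_k^2\rangle\le1$, and
$$\frac1m\sum_{k=1}^m\langle|\Delta_k|\rangle\le m^{-1/2}=q^{-2}.$$
We have $|v-v_{k-1}|\le q^{2k-1}$. Since $v_{k-1}-v_k$ vanishes at the points of $q^{2k+1}\Z$, we also have $\langle|v_{k-1}-v_k|\rangle\le q^{2k+1}\langle|\Delta_k|\rangle$. Therefore
$$\frac1m\sum_{k=1}^m\langle|s_k\circ v-s_k\circ v_k|\rangle\le\frac{2\pi}m\sum_{k=1}^m\Big(\frac1q+q\langle|\Delta_k|\rangle\Big)\le\frac{4\pi}q.$$

It remains to bound $\langle g\,(s_k\circ v_k)\,s_k\rangle$. Between consecutive points of $q^{2k+1}\Z$, the function $g$ is within $1/q$ of a constant of modulus at most $2$. Lemma \ref{signs}, applied to $q^{-2k}v_k(q^{2k}t)$ with $L=q^{-2k}\ell$, now gives the bound $1/q+4q^{-1/3}$.
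\end{proof}

To obtain a copy of $\ell^\infty$ rather than one function, we use slowly varying multipliers.

\begin{lem}\label{slow}
Let $0<\delta<1$ and $n_k=(2k+1)!$. There are $u_k\in A$, $k\ge1$, with $u_k(1)=0$, such that $\sum_k|u_k|\le2$ and $\sum_ku_k^\#\le\delta$ on $\D$, and
$$\lim_{k\to\infty}\ \max_{\zeta\in J_{n_k}}\ \max_{\gamma_\zeta}\Big(|u_k-1|+\sum_{l\ne k}|u_l|\Big)=0.$$
\end{lem}

\begin{proof}
Let $\omega(z)=\log\frac2{1-z}$, so that $\re\omega>0$, $|\im\omega|<\pi/2$ and $\omega^\#\le2$. Put $\alpha_k=\delta/(4\,(2k)!)$ and
$$u_k=e^{-\alpha_{k+1}\omega}-e^{-\alpha_k\omega}=\int_{\alpha_{k+1}}^{\alpha_k}\omega e^{-\alpha\omega}\,d\alpha.$$
Then $\sum|u_k|\le1+\pi\alpha_1/2\le2$. Since $|(1-\alpha\omega)e^{-\alpha\omega}|\le2$ for $0\le\alpha\le\alpha_1$, differentiation gives $\sum u_k^\#\le4\alpha_1\le\delta$. On $\gamma_\zeta$, for $\zeta\in J_{n_k}$, we have $\re\omega\approx|\omega|\approx n_k$, and so
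$$|u_k-1|+\sum_{l\ne k}|u_l|\lesssim\alpha_{k+1}|\omega|+e^{-\alpha_k\re\omega}.$$
This tends to $0$ because $\alpha_{k+1}n_k\to0$ and $\alpha_kn_k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function
$$\Phi(y)=\frac1{\sqrt\pi}\int_{\mathbb R}\Psi(t)e^{-(y-t)^2}\,dt$$
is entire. The kernel has integral $1$ for every complex $y$, so
\begin{equation}\label{Phi}
|\Phi(y)-\Psi(\re y)|\lesssim\Lip\Psi\lesssim1/q,\qquad|\im y|\le1.
\end{equation}
By Lemma \ref{U}, $f_0=\Phi\circ h$ is in $H^\infty$ and is continuous on $\overline\D\setminus\{1\}$. Apply Lemma \ref{slow} with $\delta=q^{-2m-2}$, and set
$$g_a=\sum_ka_ku_k,\qquad Va=g_af_0.$$
Then $V:\ell^\infty\to H^\infty$ is bounded. Each $u_kf_0$ is in $A$, so
\begin{equation}\label{c0}
V(c_0)\subseteq A.
\end{equation}

For large $n$, all the factorials $\ell_\zeta$ with $\zeta\in J_n$ are multiples of $q^{2m+1}$. For such $n$ define
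$$S_n(F)=\Av_n\frac1{\ell_\zeta}\int_0^{\ell_\zeta}F(\gamma_\zeta(t))W(t)\,dt.$$
By \eqref{cancel},
\begin{equation}\label{Sn}
|S_n(F)|\le2q^m\Av_n\max_{\gamma_\zeta}F^\#.
\end{equation}
By \eqref{growth} and \eqref{Phi}, $f_0(\gamma_\zeta(t))=\Psi(t)+O(1/q)$. So Lemma \ref{scales} gives $|S_n(f_0)|\ge1/2$, provided $q$ is large. Put $\Lambda_k=S_{n_k}/S_{n_k}(f_0)$, and put $\Lambda_k=0$ for the finitely many $k$ for which $S_{n_k}$ is not defined.

We check the hypotheses of Lemma \ref{limit}. Boundedness of $(\Lambda_k)$ and condition (3) follow from \eqref{Sn} and Lemma \ref{flat}. By Lemma \ref{slow}, $S_{n_k}(Va)=a_kS_{n_k}(f_0)+o(1)$, which gives (1).

For (2), let $\phi\ne\id$ and $\|a\|_\infty\le1$. Let $\zeta\in I_j$ be good, with $j$ large, and put
$$v=\re h\circ\phi\circ\gamma_\zeta,\qquad g=g_a\circ\phi\circ\gamma_\zeta.$$
Then $|v|\le2\ell/j\le\ell/q$ and $|g|\le2$. By the Schwarz--Pick lemma, $\Lip v\le1$ and $\Lip g\le\delta$. By \eqref{Phi},
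$$(C_\phi Va)\circ\gamma_\zeta=g\,(\Psi\circ v)+O(1/q).$$
Hence, by Lemma \ref{scales}, the term corresponding to $\zeta$ in the average $S_n(C_\phi Va)$ is $O(q^{-1/3})$. The terms with bad $\zeta$ are bounded by $\|V\|$, so their contribution tends to $0$ by Lemma \ref{good}. Thus
$$\limsup_{k\to\infty}|\Lambda_k(C_\phi Va)|\lesssim q^{-1/3}.$$
The implied constant is absolute, so (2) holds if $q$ is chosen large in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{span}]
Take $V$ and $\Lambda_k$ from the preceding proof, and define $R:X\to\ell^\infty/c_0$ by $RF=(\Lambda_k(F))_k+c_0$. Since $[\phi_t,X]\subseteq[\phi_t,\B]$, condition (3) shows that $R$ vanishes on $Y_X$, and hence on $Y$. By \eqref{c0}, $V(c_0)\subseteq Y$. So $V$ and $R$ induce bounded operators
$$\ell^\infty/c_0\longrightarrow X/Y\longrightarrow\ell^\infty/c_0,$$
and their composition is the identity by (1). Thus $X/Y$ contains a complemented copy of $\ell^\infty/c_0$. By (iii) we may take $Y=Y_X$, so $Y_X\ne X$.

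If $Y$ were complemented, then $X/Y$, and with it $\ell^\infty/c_0$, would embed in $X$. The Taylor coefficients form a countable family of bounded functionals separating the points of $X$. No such family exists on $\ell^\infty/c_0$ \cite{Whi}.
\end{proof}

\section{Proof of Theorem \ref{weights}}\label{weightsec}

Interpolating Blaschke products serve as test functions in \cite{AJS}, and double zeros are used to handle a weight in \cite{GSY}. Here the zeros form a chain along which closeness of $\phi$ to the identity propagates.

Put $\theta_n=n^{-1/4}$. Since $\theta_n-\theta_{n+1}\approx1-|z_n|\approx1-|z_{n+1}|$, the sequence $(z_n)$ is separated, $\sum(1-|z_n|)\delta_{z_n}$ is a Carleson measure, and $d(z_n,z_{n+1})\approx1$. Thus $B$ is interpolating, that is, $\inf_nB^\#(z_n)>0$ \cite[Theorem VII.1.1]{Gar}.

\begin{lem}\label{chain}
If $\phi\ne\id$, then $\sup_nd(\phi(z_n),z_n)=\infty$.
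\end{lem}

\begin{proof}
Suppose not. Then $d(\phi(z),z)$ is uniformly bounded on the arcs $\{|z_n|e^{i\theta}:\theta_{n+1}\le\theta\le\theta_n\}$, so $|\phi(z)-z|\lesssim n^{-5/4}$ on the $n$th arc. Lemma \ref{small}, applied to the arcs with $n\ge N$, gives $N^{-1/4}\lesssim N^{-5/16}$ for all large $N$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weights}]
Let $M_n$ be an automorphism of $\D$ with $M_n(0)=z_n$. The pairs $(B\circ M_n,M_n^{-1}(z_{n+1}))$ have compact closure $\mathcal K$ in $H(\D)\times(\D\setminus\{0\})$. For $(g,a)\in\mathcal K$ we have $|g|\le1$ and $g(0)=g(a)=0$, and $|g'(0)|$ and $|g'(a)|$ are uniformly bounded below. There is $\rho\in(0,1)$ such that, for all $(g,a)\in\mathcal K$ and $x\in\{0,a\}$,
\begin{enumerate}
\item[(A)] $x$ is the only zero of $gg'$ in $\{z:d(z,x)\le\rho\}$;
\item[(B)] $\psi'(x)\ne0$ for every self-map $\psi$ with $d(\psi(0),0)+d(\psi(a),a)\le\rho$.
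\end{enumerate}
Here (A) follows from Cauchy's estimates. Property (B) follows by normal families, since only the identity fixes two points of $\D$.

Suppose that the theorem fails. Then there are $w_k\in H(\D)$ and self-maps $\phi_k\ne\id$ for which all three norms tend to $0$. The test functions $1$ and $z$ show that $\beta(w_k)\to0$, and that $w_k\to1$ and $\phi_k\to\id$ locally uniformly. Put
$$e_k(n)=|w_k(z_n)-1|+d(\phi_k(z_n),z_n)+d(\phi_k(z_{n+1}),z_{n+1}).$$
Then $e_k(2)\to0$, whereas $\sup_ne_k(n)=\infty$ by Lemma \ref{chain}. So for large $k$ there is $n=n(k)$ with
\begin{equation}\label{exit}
e_k(n)\le\rho<e_k(n+1).
\end{equation}

After passing to a subsequence we may assume, with $n=n(k)$, that
$$(B\circ M_n,M_n^{-1}(z_{n+1}))\to(g,a),\qquad M_n^{-1}\circ\phi_k\circ M_n\to\psi,\qquad w_k\circ M_n\to\mu.$$
Here $\psi$ is a self-map as in (B). Since $\beta(w_k)\to0$, the limit $\mu$ is a constant, and $|\mu-1|\le\rho$, so $\mu\ne0$. The seminorm $\beta$ is M\"obius invariant and $\beta(w_k\cdot(B^2\circ\phi_k)-B^2)\to0$. Hence $\mu\,(g^2\circ\psi)-g^2$ is constant, that is,
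$$\mu\,\big((gg')\circ\psi\big)\,\psi'=gg'.$$
Evaluating at $0$ and $a$, and using (B) and then (A), we get $\psi(0)=0$ and $\psi(a)=a$. So $\psi=\id$, and then $\mu=1$. The points $z_{n+1}$ and $z_{n+2}$ are within bounded hyperbolic distance of $z_n$, so it follows that $e_k(n+1)\to0$. This contradicts \eqref{exit}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} A. Anderson, M. Jovovic and W. Smith, \emph{Composition semigroups on BMOA and $H^\infty$}, J. Math. Anal. Appl. \textbf{449} (2017), 843--852; arXiv:2606.28647.

\bibitem{Ber} E. Berkson, \emph{Composition operators isolated in the uniform operator topology}, Proc. Amer. Math. Soc. \textbf{81} (1981), 230--232.

\bibitem{BP} E. Berkson and H. Porta, \emph{Semigroups of analytic functions and composition operators}, Michigan Math. J. \textbf{25} (1978), 101--115.

\bibitem{Bla} O. Blasco, M. D. Contreras, S. D\'iaz-Madrigal, J. Mart\'inez, M. Papadimitrakis and A. G. Siskakis, \emph{Semigroups of composition operators and integral operators in spaces of analytic functions}, Ann. Acad. Sci. Fenn. Math. \textbf{38} (2013), 67--89.

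\bibitem{CD} N. Chalmoukis and V. Daskalogiannis, \emph{Holomorphic semigroups and Sarason's characterization of vanishing mean oscillation}, Rev. Mat. Iberoam. \textbf{39} (2023), 321--340.

\bibitem{CM} N. Chalmoukis and \'A. M. Moreno, \emph{Maximal subspaces of strong continuity for composition semigroups}, arXiv:2603.01996.

\bibitem{Dor} J. R. Dorronsoro, \emph{A characterization of potential spaces}, Proc. Amer. Math. Soc. \textbf{95} (1985), 21--31.

\bibitem{GMS} P. Galanopoulos, N. Merch\'an and A. G. Siskakis, \emph{Semigroups of composition operators in analytic Morrey spaces}, arXiv:1909.11035.

\bibitem{GSY} E. A. Gallardo-Guti\'errez, A. G. Siskakis and D. Yakubovich, \emph{Generators of $C_0$-semigroups of weighted composition operators}, arXiv:2110.05247.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, New York, 1981.

\bibitem{MOZ} B. MacCluer, S. Ohno and R. Zhao, \emph{Topological structure of the space of composition operators on $H^\infty$}, Integral Equations Operator Theory \textbf{40} (2001), 481--494.

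\bibitem{Sho} D. Shoikhet, \emph{Semigroups in Geometrical Function Theory}, Kluwer, Dordrecht, 2001.

\bibitem{Whi} R. Whitley, \emph{Projecting $m$ onto $c_0$}, Amer. Math. Monthly \textbf{73} (1966), 285--286.

\end{thebibliography}

\end{document}
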